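\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Bai--Lu Bound on the Spectral Radius of Hypergraphs with $e$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $r\geq 2$, let $H$ be an $r$-uniform hypergraph with $\binom{t}{r}$ edges, where $t\geq r-1$ is real. Bai and Lu showed that the spectral radius of $H$ cannot exceed $\binom{t-1}{r-1}$, and that, up to isolated vertices, the bound is attained exactly by the complete hypergraphs. We give a short, self-contained proof of both statements. It uses only H\"older's inequality, the AM--GM inequality, and the fact that a probability is at most $1$.
\end{abstract}

\textsl{keywords:} Spectral radius, Uniform hypergraph, Stanley's theorem, H\"older's inequality, Sampling without replacement

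\section{History}
How large can the top adjacency eigenvalue $\rho(G)$ of a graph $G$ with $e$ edges be? Brualdi and Hoffman \cite{BH} answered this for $e=\binom{k}{2}$, where $K_k$ is optimal, and proposed an extremal graph for every other $e$. Their conjecture was treated in special cases by Friedland \cite{Friedland} and settled by Rowlinson \cite{Row}. In 1987, Stanley \cite{Stanley} found a proof, a few lines long, of the inequality $\rho(G)^2\leq 2e-\rho(G)$, which is tight for complete graphs.

For $r\geq 2$, let $H=(V,E)$ be an $r$-uniform hypergraph, so that $V$ is a finite nonempty set and $E\subseteq\binom{V}{r}$. Its polynomial form and its spectral radius are
$$P_H(\mathbf{x})=r\sum_{S\in E}\prod_{v\in S}x_v,
\qquad
\rho(H)=\max\Big\{P_H(\mathbf{x})\colon \mathbf{x}\in\mathbb{R}^V,\ \sum_{v\in V}|x_v|^r=1\Big\}.$$
Taking absolute values of the entries does not decrease $P_H$, so the maximum is attained at a nonnegative vector. The number $\rho(H)$ is also the largest modulus of an eigenvalue of the adjacency tensor \cite{Qi}, but we will not need this fact.

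The polynomial $\binom{t}{r}=t(t-1)\cdots(t-r+1)/r!$ increases strictly from $0$ to $\infty$ on $[r-1,\infty)$. Hence each $e\geq 0$ equals $\binom{t}{r}$ for exactly one real $t\geq r-1$, and we put
\begin{equation}\label{eq:fr}
f_r(e)=\binom{t-1}{r-1}=\frac{re}{t}.
\end{equation}
Bai and Lu extended Stanley's theorem as follows.

\begin{theorem}[Bai and Lu \cite{BaiLu}]\label{main}
Let $r\geq 2$. Every $r$-uniform hypergraph $H$ with $e$ edges satisfies
$$\rho(H)\leq f_r(e).$$
Equality occurs exactly when $e=\binom{k}{r}$ for an integer $k$ and $H$ consists of the complete hypergraph $K_k^r$ and any number of isolated vertices.
\end{theorem}

The proof in \cite{BaiLu} is a double induction on $r$ and $e$. It relies on Perron--Frobenius theory, edge shifting, Lov\'asz's form of the Kruskal--Katona theorem, $\alpha$-normal labelings, and a long estimate of a second derivative. The inequality also follows from a stronger bound on the Lagrangian, which Nikiforov \cite{Nik18} conjectured and proved for $r\leq 5$ and for $t\geq 4(r-1)(r-2)$. Lu \cite{Lu} proved that bound in general, again by double induction, shifting, Lov\'asz's theorem and derivative estimates. We know of no proof of Theorem \ref{main} in the literature other than those in \cite{BaiLu, Lu}.

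In this paper we prove Theorem \ref{main} without any of these tools. We show directly that $\rho=\rho(H)$ satisfies
\begin{equation}\label{eq:stanley}
(r-1)!\,\rho^r\leq (re-\rho)(re-2\rho)\cdots\big(re-(r-1)\rho\big),
\end{equation}
from which the bound is immediate.

The closest earlier argument is Stanley's own. For $r=2$, Inequality \eqref{eq:stanley} is his inequality, and our proof is essentially his combination of Cauchy--Schwarz with $x_u^2+x_v^2\geq 2x_ux_v$. For general $r$, H\"older's inequality is known to give the weaker bound $(r-1)!\,\rho^r\leq (re)^{r-1}$; see \cite{Nik14} or \cite[Lemma 2.3]{KLYZ}. The step that makes it sharp is to apply it to the probabilities of weighted sampling without replacement, a classical scheme (see, e.g., \cite{BPS}). We were led to this step by the work of Chao and Yu. They proved Lov\'asz's theorem by revealing a randomly ordered edge one vertex at a time \cite{CY1}, and they expressed the spectral radius through the entropy of such an edge \cite{CY2}. Neither their results nor entropy will be used.

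Section 2 contains two lemmas, which together give \eqref{eq:stanley}. Theorem \ref{main} is deduced in Section 3.

\section{Lemmas on uniform hypergraphs}
Throughout this section, $H=(V,E)$ is an $r$-uniform hypergraph with $e$ edges, $\mathbf{x}$ is any nonnegative vector with $\sum_{v\in V}x_v^r=1$, and $U=\{v\colon x_v>0\}$.

\begin{definition}
Let $\vec E$ be the set of the $r!\,e$ sequences $\sigma=(v_1,\ldots,v_r)$ with $\{v_1,\ldots,v_r\}\in E$. For $\sigma\in\vec E$ and $1\leq j\leq r-1$, put
$$w(\sigma)=x_{v_1}\cdots x_{v_r},\qquad R_j(\sigma)=1-x_{v_1}^r-\cdots-x_{v_j}^r.$$
Finally, put
$$Q=\sum_{\sigma\in\vec E\colon w(\sigma)>0}\frac{w(\sigma)^r}{R_1(\sigma)\cdots R_{r-1}(\sigma)}.$$
\end{definition}

The vertices of $\sigma$ are distinct, so $R_j(\sigma)\geq x_{v_r}^r$. Thus $R_j(\sigma)$ is always nonnegative, and it is positive when $w(\sigma)>0$.

\begin{lemma}\label{l1}
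We have $Q\leq 1$. If $Q=1$, then $|U|\geq r$ and every $r$-subset of $U$ is an edge.
\end{lemma}

\begin{proof}
If $|U|<r$, then $Q=0$. Otherwise, draw $r$ vertices from $U$ without replacement, each time choosing a remaining vertex $v$ with probability proportional to $x_v^r$. A sequence $(v_1,\ldots,v_r)$ of distinct vertices of $U$ is drawn with probability
$$x_{v_1}^r\cdot\frac{x_{v_2}^r}{1-x_{v_1}^r}\cdots\frac{x_{v_r}^r}{1-x_{v_1}^r-\cdots-x_{v_{r-1}}^r}>0.$$
Hence $Q$ is the probability that the drawn vertices form an edge, and both claims follow.
\end{proof}

\begin{lemma}\label{l2}
Write $P=P_H(\mathbf{x})$. Then $re-jP\geq 0$ for $1\leq j\leq r-1$, and
$$(r-1)!\,P^r\leq Q\prod_{j=1}^{r-1}(re-jP).$$
\end{lemma}

\begin{proof}
Each edge has $r!$ orderings, so $\sum_{\sigma\in\vec E}w(\sigma)=(r-1)!\,P$. Since $\vec E$ is closed under permuting coordinates, the sum $\sum_{\sigma\in\vec E}x_{v_i}^r$ does not depend on the position $i$. By the AM--GM inequality,
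$$\sum_{\sigma\in\vec E}x_{v_i}^r=\sum_{\sigma\in\vec E}\frac{x_{v_1}^r+\cdots+x_{v_r}^r}{r}\geq\sum_{\sigma\in\vec E}w(\sigma)=(r-1)!\,P.$$
Adding this for $i=1,\ldots,j$ and subtracting from $|\vec E|=r!\,e$, we get
\begin{equation}\label{eq:R}
0\leq\sum_{\sigma\in\vec E}R_j(\sigma)\leq (r-1)!\,(re-jP).
\end{equation}

When $w(\sigma)$ is positive, it is the geometric mean of the $r$ numbers
$$\frac{w(\sigma)^r}{R_1(\sigma)\cdots R_{r-1}(\sigma)},\quad R_1(\sigma),\quad\ldots,\quad R_{r-1}(\sigma).$$
H\"older's inequality says that a sum of geometric means is at most the geometric mean of the sums. Apply it over the $\sigma$ with $w(\sigma)>0$, and extend each sum of $R_j\geq 0$ to all of $\vec E$. This gives
$$\big((r-1)!\,P\big)^r=\Big(\sum_{\sigma\in\vec E}w(\sigma)\Big)^r\leq Q\prod_{j=1}^{r-1}\sum_{\sigma\in\vec E}R_j(\sigma).$$
Now insert \eqref{eq:R} and divide by $((r-1)!)^{r-1}$.
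\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
If $e=0$, then $\rho(H)=0=f_r(0)$, and $H$ consists of the edgeless hypergraph $K_1^r$ and isolated vertices. So let $e=\binom{t}{r}\geq 1$ with $t\geq r$, and write $\rho=\rho(H)$ and $f=f_r(e)>0$. Choose $\mathbf{x}\geq\mathbf{0}$ with $\sum_v x_v^r=1$ and $P_H(\mathbf{x})=\rho$, and let $U$ and $Q$ be as in Section 2.

Suppose that $\rho\geq f$. By \eqref{eq:fr} we have $re=tf$, so the factors in Lemma \ref{l2} satisfy $0\leq re-j\rho\leq (t-j)f$. Lemmas \ref{l2} and \ref{l1} give
$$f^r\leq\rho^r\leq Q\,f^{r-1}\,\frac{(t-1)\cdots(t-r+1)}{(r-1)!}=Q\,f^r\leq f^r.$$
Thus $\rho=f$ and $Q=1$. This proves that $\rho\leq f$ always holds, and that equality forces $Q=1$.

Assume now that $\rho=f$, and let $k=|U|$. By Lemma \ref{l1}, we have $k\geq r$ and $\binom{U}{r}\subseteq E$, so $k\leq t$. Edges not contained in $U$ contribute nothing to $P_H(\mathbf{x})$, so the AM--GM inequality yields
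$$\binom{t-1}{r-1}=\rho=r\sum_{S\in\binom{U}{r}}\prod_{v\in S}x_v\leq\sum_{S\in\binom{U}{r}}\sum_{v\in S}x_v^r=\binom{k-1}{r-1}.$$
Hence $t\leq k$. Therefore $e=\binom{k}{r}$ and $E=\binom{U}{r}$, as required.

Conversely, if the edges of $H$ form a $K_k^r$ with $k\geq r$, put $x_v=k^{-1/r}$ on its vertices and $x_v=0$ elsewhere. Then $P_H(\mathbf{x})=re/k=f_r(e)$, so the bound is attained.
\end{proof}

\noindent{\bf Remark:} The same argument, with $\sigma$ weighted by $w(\sigma)^r$, also proves the Lagrangian bound of Nikiforov and Lu \cite{Nik18, Lu}. That bound states that if $e=\binom{t}{r}\geq 1$, $y_v\geq 0$ and $\sum_v y_v=1$, then $\sum_{S\in E}\prod_{v\in S}y_v\leq e/t^r$. Set $x_v=y_v^{1/r}$ and $L=\sum w^r$, where all sums now run over $\vec E$. We must show that $L\leq r!\,e/t^r$. Suppose not. By symmetry, the AM--GM inequality and the power mean inequality,
$$\sum w^r x_{v_i}^r\geq\sum w^{r+1}\geq L\Big(\frac{L}{r!\,e}\Big)^{1/r}\geq\frac{L}{t}$$
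for each $i$, so $0\leq\sum w^rR_j\leq L(1-j/t)$. When $w>0$, the number $w^r$ is the geometric mean of $w^r/(R_1\cdots R_{r-1})$ and $w^rR_1,\ldots,w^rR_{r-1}$. H\"older's inequality and Lemma \ref{l1} then give
$$L^r\leq Q\,L^{r-1}\prod_{j=1}^{r-1}\Big(1-\frac{j}{t}\Big)\leq L^{r-1}\,\frac{r!\,e}{t^r},$$
a contradiction.

\begin{thebibliography}{99}

\bibitem{BaiLu} S. Bai and L. Lu, A bound on the spectral radius of hypergraphs with $e$ edges, {\it Linear Algebra Appl.} 549 (2018) pp. 203--218.

\bibitem{BPS} A. Ben-Hamou, Y. Peres, and J. Salez, Weighted sampling without replacement, arXiv:1603.06556.

\bibitem{BH} R. A. Brualdi and A. J. Hoffman, On the spectral radius of $(0,1)$-matrices, {\it Linear Algebra Appl.} 65 (1985) pp. 133--146.

\bibitem{CY1} T.-W. Chao and H.-H. H. Yu, Kruskal--Katona-type problems via the entropy method, arXiv:2307.15379.

\bibitem{CY2} T.-W. Chao and H.-H. H. Yu, When entropy meets Tur\'an: new proofs and hypergraph Tur\'an results, arXiv:2412.08075.

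\bibitem{Friedland} S. Friedland, Bounds on the spectral radius of graphs with $e$ edges, {\it Linear Algebra Appl.} 101 (1988) pp. 81--86.

\bibitem{KLYZ} L. Kang, Y. Lu, X. Yuan, and J. Zhou, A spectral confirmation of the Erd\H{o}s matching conjecture, arXiv:2607.07392.

\bibitem{Lu} L. Lu, The maximum $p$-spectral radius of hypergraphs with $m$ edges, arXiv:1803.08653.

\bibitem{Nik14} V. Nikiforov, Analytic methods for uniform hypergraphs, {\it Linear Algebra Appl.} 457 (2014) pp. 455--535.

\bibitem{Nik18} V. Nikiforov, Symmetric functions and the principal case of the Frankl--F\"uredi conjecture, arXiv:1802.10075.

\bibitem{Qi} L. Qi, Symmetric nonnegative tensors and copositive tensors, {\it Linear Algebra Appl.} 439 (2013) pp. 228--238.

\bibitem{Row} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, {\it Linear Algebra Appl.} 110 (1988) pp. 43--53.

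\bibitem{Stanley} R. P. Stanley, A bound on the spectral radius of graphs with $e$ edges, {\it Linear Algebra Appl.} 87 (1987) pp. 267--269.

\end{thebibliography}
\end{document}
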